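\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{dsfont,hyperref}

\newcommand{\erf}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\dg}{^\dagger}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\op}[2]{\ket{#1}\bra{#2}}
\newcommand{\pO}{\overleftarrow{\bf O}}
\newcommand{\fO}{\overrightarrow{\bf O}}
\newcommand{\bO}{\overleftrightarrow{\bf O}}
\newcommand{\pU}{\overleftarrow{\bf U}}
\newcommand{\fil}{_{\text F}}
\newcommand{\sm}{_{\text S}}
\newcommand{\tru}{_{\text T}}
\newcommand{\est}{\check{\rho}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title{An Unraveling-Independent Approach to Optimal Quantum State Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum state smoothing estimates the state of a partially monitored open system from measurement results obtained before and after the time of interest. The known optimal estimators of the true state must be told how the unmonitored environment is unraveled. The Petz-Fuchs smoothed state needs no such input, but whether it is an optimal Bayesian estimator has remained open. We give a cost function for which it is optimal on every record and for all unravelings at once, even against observers who know the unraveling. We then prove a converse, with no regularity assumptions. Any estimation problem whose solution is independent of the unraveling either gains nothing from the future record or is this one, up to an affine change of cost and a relabeling of the estimates. Under mild conditions on the smoothing rule, this singles out the Petz-Fuchs state exactly.
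\end{abstract}
\maketitle

An observer who monitors an open system can estimate its state at time $t$ from the earlier record alone (filtering), or wait and use the later record too (smoothing) \cite{Sarkka13,WisMil10}. Waiting is justified by decision theory: one fixes the cost of reporting a given estimate when the system is in a given true state, and shows that smoothing minimizes the expected cost. For quantum systems, many proposals for combining past and future information \cite{Tsang09,GJM13,GueWis15} have been classified in this way \cite{CGLW21}.

In the theory of Guevara and Wiseman \cite{GueWis15}, the part of the environment that Alice misses is measured by Bob, and the true state is the one conditioned on both of their past records. Alice's smoothed state is her posterior mean of the true state. It minimizes the expected trace-square deviation and relative entropy \cite{LGW21}. To compute it, however, she must know Bob's unraveling, and with a wrong guess she can do worse than by filtering \cite{CLW25}.

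Liu, Scarani, Auff\`eves and Laverick \cite{LSAL25} removed this dependence. Retrodicting with the Petz map \cite{Petz86}, they obtained a state with the form of Fuchs' Bayes rule \cite{Fuchs03}, and asked whether this Petz-Fuchs state is an optimal Bayesian estimator for some cost function. Two extremal properties have since been found. It has the least average entropy among states retrodicted from extended priors \cite{LBS25}. It also majorizes the other valid smoothed states built from the filtered state and the retrofiltered effect alone \cite{Lav26}. Both results concern the spectrum of the estimate, so they cannot tell it from a rotated copy or say how well it estimates the true state. The Petz map has also been derived from minimum-change principles \cite{BBS25,KTB26} and from composition axioms \cite{SLB26}, in which no true state appears.

In this Letter, we answer the question of Ref.~\cite{LSAL25} and show that the answer is unique. We first find one cost function for which the Petz-Fuchs state is optimal among {\em all} estimators, whatever Bob measures (Result 1). Our main theorem is that essentially no other cost function has a useful optimum that is independent of Bob (Result 2). From it we derive the Petz-Fuchs state without assuming any retrodiction map or classical limit (Result 3). We close with a qubit example and a comparison with the Guevara-Wiseman theory.

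{\em Classical Optimal Smoothing.}---Let a classical system have a discrete configuration $x$, and let $\pO$, $\fO$ and $\bO$ be Alice's past, future and complete records. We suppress the time $t$. The filtered state is $\wp\fil(x)=\wp(x|\pO)$, and for Markovian dynamics the smoothed state is $\wp\sm(x)\propto\wp(\fO|x)\wp\fil(x)$.

A classical state is a mixture of pure states in just one way. Every Bob with maximal knowledge therefore knows the same thing, namely $x$, and for any cost function Alice's best estimate is determined by $\wp\sm$. Many costs make $\wp\sm$ itself the best estimate $\check\wp$. One is the logarithmic score \cite{Good52}, which relative to filtering reads
\beq\label{eq:cl}
C(\check\wp,x)=-\log\frac{\check\wp(x)}{\wp\fil(x)}\,.
\eeq
The ratio is the return on a bet that is fair given the past, so minimizing \erf{eq:cl} is Kelly's betting problem \cite{Kelly56}. A mixed quantum state, by contrast, has infinitely many pure-state decompositions. We will see that only the analogue of \erf{eq:cl} survives this ambiguity.

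{\em Quantum Optimal Smoothing.}---Consider a finite-dimensional Markovian open system with normalized filtered state $\rho\fil$. Its retrofiltered effect $\hat E$ is defined by $\wp(\fO|\rho)=\Tr[\hat E\rho]$. We restrict all operators to the support of $\rho\fil$, of dimension $d\geq2$, so that $\rho\fil$ is invertible. The Petz-Fuchs state is \cite{LSAL25}
\beq\label{eq:PF}
\rho\sm=\frac{\sqrt{\rho\fil}\,\hat E\sqrt{\rho\fil}}{\Tr[\hat E\rho\fil]}\,.
\eeq

Bob's past record $\pU$ determines a true state $\rho\tru$, which may be mixed. By an {\em unraveling} we mean any ensemble of true states with $\sum_{\pU}\wp(\pU|\pO)\rho\tru=\rho\fil$. For continuous records, sums are read as integrals. Every continuous monitoring by Bob yields such an ensemble, and every finite ensemble arises from a suitable monitoring \cite{SM}. Bayes' theorem gives
\beq\label{eq:post}
\wp(\pU|\bO)=\wp(\pU|\pO)\,\frac{\Tr[\hat E\rho\tru]}{\Tr[\hat E\rho\fil]}\,.
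\eeq
An estimate $\est$ is {\em optimal} for a cost function $C$ if it minimizes the expected cost
\beq\label{eq:risk}
{\cal B}(\est)=\sum_{\pU}\wp(\pU|\bO)\,C(\est,\rho\tru)\,.
\eeq
The cost function is fixed at time $t$. It may depend on $\rho\fil$, but not on the unraveling or on the future record.

To generalize \erf{eq:cl}, we ask which payoffs are fair bets for every unraveling. They are exactly the functions
\beq\label{eq:g}
g(\est,\rho\tru)=\Tr\big[\est\,\rho\fil^{-1/2}\rho\tru\,\rho\fil^{-1/2}\big]\,,
\eeq
one for each quantum state $\est$ \cite{SM}. Accordingly, we define
\beq\label{eq:cost}
C_\star(\est,\rho\tru)=-\log g(\est,\rho\tru)\,,
\eeq
with expected value ${\cal B}_\star$. This cost is symmetric in its two arguments and vanishes for $\est=\rho\fil$. It reduces to \erf{eq:cl} when all states are diagonal and $\rho\tru=\op{x}{x}$. Each estimate also defines a probability distribution
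\beq\label{eq:wpest}
\wp_{\est}(\pU)=\wp(\pU|\pO)\,g(\est,\rho\tru)\,.
\eeq
Below, $D$ is the classical relative entropy, in nats. The measured relative entropy $D_{\rm M}$ of two states is the supremum of $D$ between their outcome distributions over all positive operator-valued measures (POVMs) \cite{BFT17}.

\smallskip
\noindent{\bf Result 1:} {\em For every record, every unraveling and every state $\est$,
\beq\label{eq:regret}
{\cal B}_\star(\est)-{\cal B}_\star(\rho\sm)=D(\wp_{\rho\sm}\|\wp_{\est})\geq0\,.
\eeq
The supremum of this excess over unravelings is $D_{\rm M}(\rho\sm\|\est)\geq\frac12\|\rho\sm-\est\|_1^2$. Hence $\rho\sm$ is optimal for all unravelings, and it is the only state that is.}
\smallskip

To see this, insert \erf{eq:PF} into \erf{eq:g}. This gives $g(\rho\sm,\rho\tru)=\Tr[\hat E\rho\tru]/\Tr[\hat E\rho\fil]$, so $\wp_{\rho\sm}$ is the posterior (\ref{eq:post}). The excess cost is the posterior mean of $\log(\wp_{\rho\sm}/\wp_{\est})$, which proves \erf{eq:regret}. Next, $\wp_{\est}(\pU)=\Tr[\est\hat M_{\pU}]$ for the POVM
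\beq\label{eq:POVM}
\hat M_{\pU}=\wp(\pU|\pO)\,\rho\fil^{-1/2}\rho\tru\,\rho\fil^{-1/2}\,.
\eeq
Every POVM arises in this way, so the supremum is $D_{\rm M}$. Measuring in the eigenbasis of $\rho\sm-\est$ and using Pinsker's inequality gives the lower bound.

The duality (\ref{eq:POVM}) between ensembles and POVMs, and its use in retrodiction, are well known \cite{HJW93,Hall97,BPJ00,LS13}. What we add here is that the weights $\wp(\pU|\pO)$ drop out of the logarithmic score, leaving a cost that makes no reference to the unraveling.

The competitor $\est$ may be computed from the whole record and from full knowledge of Bob's apparatus. It may be any of the states of Refs.~\cite{GueWis15,LBS25,Lav26}. Taking $\est=\rho\fil$ shows that Petz-Fuchs smoothing improves on filtering by the relative entropy between the posterior and the prior of Bob's record. This gain is nonnegative on each of Alice's records, unlike the gain in purity \cite{LSAL25}. Its average over future records is the mutual information between $\pU$ and $\fO$, given $\pO$.

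{\em Uniqueness of the cost and of the state.}---One might suspect that $C_\star$ was tailored to \erf{eq:PF}, and that other costs would select other unraveling-independent estimates. To exclude this in full generality, we let Alice choose from an arbitrary set ${\mathbb A}$ of estimates or actions.

\smallskip
\noindent{\bf Result 2:} {\em Fix $\rho\fil$ and a cost function $C(a,\rho\tru)\in{\mathbb R}\cup\{+\infty\}$, with $a\in{\mathbb A}$. Suppose that for each positive definite effect $\hat E$, some $a_E\in{\mathbb A}$ with finite $C(a_E,\bullet)$ is optimal for all unravelings. Then there are a constant $\kappa\geq0$ and a real function $b$ such that
\beq\label{eq:rigid}
C(a_E,\rho\tru)=\kappa\,C_\star(\rho\sm,\rho\tru)+b(\rho\tru)
\eeq
for all such $\hat E$ and all $\rho\tru$. If optimality is assumed only for unravelings into at most $\max\{d,3\}$ pure states, then \erf{eq:rigid} holds for all pure $\rho\tru$.}
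\smallskip

No continuity or measurability is assumed. The proof is in \cite{SM}. If $\kappa=0$, all the $a_E$ have the same cost and the future record is useless. If $\kappa>0$, then $a_E$ determines $\rho\sm$, so it is a label for the Petz-Fuchs state, and the cost is unbounded. Thus {\em no bounded cost function has a useful optimum that is independent of the unraveling}. This covers the trace-square deviation, the trace distance and the infidelity.

Classically, the logarithmic score is singled out by {\em assuming} locality, meaning that the score depends only on the probability quoted for the outcome that occurred \cite{SAM66,Bernardo79}. Here locality is derived, from the fact that one true state belongs to many ensembles. As in Gleason's theorem \cite{Gleason57}, the qubit is special: two-member ensembles are not enough \cite{SM}. Quantum scoring rules have been studied before \cite{BKH06,Fro22}, but with a measurement that the scorer fixes or adapts to the report. Those settings admit an infinite-dimensional family of solutions.

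It remains to remove the freedom of labeling. A {\em smoothing rule} assigns a state $\est(\rho\fil,\hat E)$ to each full-rank $\rho\fil$ and nonzero effect $\hat E$ in dimension $d$. Consider three conditions.

(i) {\em Averaging} \cite{LCW21}. For every finite POVM $\{\hat E_y\}$, $\sum_y\Tr[\hat E_y\rho\fil]\,\est(\rho\fil,\hat E_y)=\rho\fil$.

(ii) {\em Useful optimality.} For each $\rho\fil$ there is a cost function, finite and continuous in the estimate on full-rank estimates, for which $\est(\rho\fil,\hat E)$ is optimal for all unravelings whenever $\hat E>0$. For at least one unraveling and one $\hat E>0$, it does strictly better than $\rho\fil$.

(iii) {\em Regularity.} The rule is continuous in $\rho\fil$, and is covariant under unitary and antiunitary changes of basis.

\smallskip
\noindent{\bf Result 3:} {\em Conditions (i) and (ii) imply $\est(\rho\fil,\hat E)=\hat W\rho\sm\hat W\dg$, where $\hat W$ is unitary or antiunitary, commutes with $\rho\fil$ and does not depend on $\hat E$. The only rule satisfying (i)--(iii) is the Petz-Fuchs state.}
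\smallskip

The proof is in \cite{SM}. None of the conditions can be dropped. The normalized operator $\rho\fil\hat E\rho\fil$ violates only (i), and the filtered state violates only (ii). The rotated states $\rho\fil^{is}\rho\sm\rho\fil^{-is}$ with real $s\neq0$ \cite{Wilde15} violate only (iii). These last states have the same spectrum as $\rho\sm$, so neither entropy nor majorization could exclude them.

{\em Example: a monitored qubit.}---Let $\rho\fil$, $\rho\tru$ and $\est$ have Bloch vectors ${\bf r}$, ${\bf n}$ and ${\bf s}$. Split vectors into components parallel and perpendicular to ${\bf r}$, and let $r=|{\bf r}|$. Evaluating \erf{eq:g} in the eigenbasis of $\rho\fil$ gives
\beq\label{eq:qubit}
g=1+\frac{(s_\parallel-r)(n_\parallel-r)}{1-r^2}+\frac{{\bf s}_\perp\cdot{\bf n}_\perp}{\sqrt{1-r^2}}\,.
\eeq
The cost rewards an estimate that departs from the filtered state in the same direction as the true state does. The formula holds for any qubit dynamics, including the optical Bloch equations of Ref.~\cite{LSAL25} under all three detection schemes considered there.

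For an exactly solvable case, let Bob's two equally likely true states be ${\bf n}=(0,0,1)$ and $(1,0,0)$, and let $\hat E\propto\one-\hat\sigma_x/2$. The posterior weights are $2/3$ and $1/3$, so the Guevara-Wiseman state has ${\bf s}=(1/3,0,2/3)$ and purity $7/9$. The filtered state has purity $3/4$. Since $\det\rho\sm=\det\rho\fil\det\hat E/\Tr[\hat E\rho\fil]^2=1/6$, the Petz-Fuchs state has purity $2/3$. It is the least pure of the three, so the majorization of Ref.~\cite{Lav26} does not extend to Guevara-Wiseman states.

Yet it is the best estimate under $C_\star$. On the two true states its payoffs are $g=1\pm1/3$, against $1\pm\sqrt2/6$ for the Guevara-Wiseman state and $1$ for the filtered state. The expected costs are approximately $-0.057$, $-0.051$ and $0$.

Now suppose that Alice was mistaken, and Bob's true states are the eigenstates of $\rho\fil$. The correct posterior mean is parallel to ${\bf r}$, while her Guevara-Wiseman correction ${\bf s}-{\bf r}$ is perpendicular to it. Her expected trace-square deviation then exceeds that of filtering by $|{\bf s}-{\bf r}|^2/2=1/36$, and under $C_\star$ she gains nothing. The Petz-Fuchs state is unchanged. Under $C_\star$ it is still optimal and still strictly better than filtering.

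{\em Comparison to Guevara-Wiseman smoothing.}---The two theories use the same posterior and differ in the cost. Because $\wp_{\rho\sm}$ is that posterior,
\beq
\rho\sm^{\rm GW}=\sum_{\pU}\Tr\big[\hat M_{\pU}\,\rho\sm\big]\,\rho\tru\,,
\eeq
for pure or mixed true states. Alice can therefore store $\rho\sm$ and convert it if she later learns Bob's unraveling. When $\rho\fil$ and $\hat E$ commute, $\rho\sm$ is the classical smoothed state. Classical smoothing is then optimal for $C_\star$ whatever Bob does, which is not so for the trace-square deviation \cite{LWCW23}.

Independence of the unraveling has a price. The cost $C_\star$ depends on $\rho\fil$, and it is not a distance from the true state. For pure $\rho\tru$ it is smallest at $\est\propto\rho\fil^{-1/2}\rho\tru\rho\fil^{-1/2}$. Both features are unavoidable \cite{SM}. In particular, unless $\rho\fil=\one/d$, no estimator can be independent of the unraveling, average to the filtered state, and return the true state whenever the future record identifies it. The Petz-Fuchs state has the first two properties, and the Guevara-Wiseman state has the last two.

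{\em Conclusion.}---The Petz-Fuchs state is an optimal Bayesian estimator of the true state, for one logarithmic cost function and for all unravelings at once. Conversely, any cost function with a useful unraveling-independent optimum is equivalent to this one, and under conditions (i)--(iii) the optimum is the Petz-Fuchs state itself.

Our proofs are for finite dimension, and the converse should next be examined for linear Gaussian systems. The converse also uses all small ensembles with mean $\rho\fil$. For a fixed master equation and a restricted set of detectors for Bob, further cost functions may be admissible, and it would be useful to classify them.

\onecolumngrid
\newpage
\section{Supplementary Material}
\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}

Throughout, $\rho=\rho\fil$, hats on operators are omitted, and $X_\omega=\Tr[X\omega]$. The set ${\mathbb S}$ of full-rank states is open and convex in the affine space of unit-trace Hermitian operators. ``Almost everywhere'' (a.e.) refers to Lebesgue measure on that space. We use the following published results.
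\begin{itemize}
\item {\em Gleason-Busch theorem} \cite{Busch03,CFMR04}. In finite dimension, a nonnegative function on effects that sums to one on every finite POVM equals $E\mapsto\Tr[\est E]$ for a unique state $\est$.
\item {\em Kadison's theorem} \cite{Kadison65}. Every affine bijection of the set of states has the form $\bullet\mapsto W\bullet W\dg$, with $W$ unitary or antiunitary.
\item {\em Concave functions} \cite{Rock70}. A finite concave function on an open convex subset of ${\mathbb R}^n$ is locally Lipschitz and differentiable a.e. Where it is differentiable, its gradient is its only supergradient.
\end{itemize}

\subsection{Unravelings, POVMs and fair bets}

To a true state $\rho\tru$ associate the state
\beq\label{s:omega}
\omega=\frac{\rho^{-1/2}\rho\tru\rho^{-1/2}}{\Tr[\rho^{-1}\rho\tru]}\,.
\eeq
This is a rank-preserving bijection of the set of states. A finite unraveling $\{p_u,\rho_u\}$ with $p_u>0$ defines the POVM
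\beq
M_u=p_u\,\rho^{-1/2}\rho_u\,\rho^{-1/2}=m_u\omega_u\,,\qquad m_u=\Tr[M_u]>0\,.
\eeq
Conversely, a POVM with nonzero elements defines an unraveling through $p_u\rho_u=\sqrt\rho M_u\sqrt\rho$. If the effect $E$ has Petz-Fuchs state $\tau$, the posterior (\ref{eq:post}) is $\Tr[M_u\tau]$. As $E$ runs over the positive definite effects, $\tau$ runs over all of ${\mathbb S}$.

Every finite unraveling can be realized by Bob measuring a system that purifies $\rho$ \cite{HJW93}. It can also be realized by ordinary jump monitoring. Let the system be in the steady state of $\dot\varrho=\gamma(\rho\,\Tr[\varrho]-\varrho)$, unobserved by Alice before time $t$, so that her filtered state is $\rho$. The term $\gamma\rho\,\Tr[\varrho]$ is the sum of the completely positive jump terms $\gamma p_u\rho_u\Tr[\varrho]$. If Bob records which jumps occur, the last one leaves the true state $\rho_u$, and this happens with probability $p_u$. Alice may then perform any measurement.

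A payoff $f(\rho\tru)\geq0$ is fair for an unraveling if $\sum_up_uf(\rho_u)=1$. The payoffs (\ref{eq:g}) are fair for all unravelings, since $\sum_u\Tr[\est M_u]=1$. Conversely, let $f$ be fair for all finite unravelings. The function $M\mapsto\Tr[\rho M]\,f(\sqrt\rho M\sqrt\rho/\Tr[\rho M])$, with $0\mapsto0$, is nonnegative and sums to one on every POVM. By the Gleason-Busch theorem it equals $\Tr[\est M]$ for a unique state $\est$. That is, $f=g(\est,\bullet)$.

\subsection{Proof of Result 2}

For each $\tau\in{\mathbb S}$, choose an effect $E>0$ with Petz-Fuchs state $\tau$. Set $c_\omega(\tau)=C(a_E,\rho\tru)$, with $\omega$ given by \erf{s:omega}. Since $C_\star(\tau,\rho\tru)=-\log\tau_\omega-\log\Tr[\rho^{-1}\rho\tru]$, our goal is
\beq\label{s:goal}
c_\omega(\tau)=-\kappa\log\tau_\omega+\beta(\omega)
\eeq
for some $\kappa\geq0$ and some function $\beta$, neither depending on the choices made.

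\medskip
\noindent\underline{\bf Step 1:} {\em Optimality for one unraveling gives two differential identities.}

Call a POVM $\{M_u=m_u\omega_u\}_{u=1}^n$ {\em independent} if its elements are linearly independent. Orthonormal bases are examples. For such a POVM, the linear map $q(X)=(\Tr[M_uX])_{u}$ takes the Hermitian operators onto ${\mathbb R}^n$. It therefore takes the positive definite operators onto an open convex cone $Q$. For $x\in Q$, define
\beq
h(x)=\inf_{E>0}\ \sum_ux_u\,C(a_E,\rho_u)\,.
\eeq
This function is concave and positively homogeneous of degree one. (Associating a concave function with a scoring rule goes back to McCarthy \cite{McCarthy56}.) By hypothesis, at $x=q(\tau)$ the infimum is attained by every $E$ with Petz-Fuchs state $\tau$. So $h$ is finite on $Q$, and for each such $E$,
\beq\label{s:super}
\big(C(a_E,\rho_u)\big)_{u}\ \text{ is a supergradient of $h$ at $q(\tau)$.}
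\eeq

The points at which $h$ is not differentiable form a cone of measure zero. Its preimage under the surjection $q$ is again a cone of measure zero, and so meets ${\mathbb S}$ in a null set. Hence
\beq\label{s:grad}
c_{\omega_u}(\tau)=\frac{\partial h}{\partial x_u}\big(q(\tau)\big)\quad\text{for a.e. }\tau\in{\mathbb S}\,.
\eeq
In particular, $c_{\omega_u}$ agrees a.e. with a locally bounded measurable function and defines a distribution on ${\mathbb S}$. For traceless Hermitian $X$, let $\partial_X$ be the distributional derivative in the direction $X$. If $q(X)=0$, the right side of \erf{s:grad} is invariant under translations along $X$. Thus
\beq\label{s:A}
q(X)=0\quad\Longrightarrow\quad\partial_Xc_{\omega_u}=0\ \text{ for all }u\,.
\eeq

The function $h(q(\tau))=\sum_uq_u(\tau)c_{\omega_u}(\tau)$ is locally Lipschitz. Its distributional derivative therefore equals its a.e. derivative, which by \erf{s:grad} is $\sum_uq_u(X)c_{\omega_u}$. The product rule gives the same expression plus $\sum_uq_u(\tau)\partial_Xc_{\omega_u}$. So, for every traceless $X$,
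\beq\label{s:B}
\sum_uq_u(\tau)\,\partial_Xc_{\omega_u}=0\,.
\eeq

\medskip
\noindent\underline{\bf Step 2:} {\em The cost of a pure true state is local.}

A traceless Hermitian operator has zero diagonal in some orthonormal basis. Indeed, in the discrete Fourier transform of its eigenbasis, each diagonal entry is the mean of the eigenvalues.

Let $\phi$ be a rank-one projector, and let $X$ be traceless with $X_\phi=0$. The compression of $X$ to the orthogonal complement of $\phi$ is traceless. Hence $\phi$ belongs to an orthonormal basis in which $X$ has zero diagonal. Applying \erf{s:A} to that basis,
\beq\label{s:local}
X_\phi=0\quad\Longrightarrow\quad\partial_Xc_\phi=0\,.
\eeq
Fix a traceless $Y$ with $Y_\phi=1$, and define the distribution $k_\phi=-\tau_\phi\,\partial_Yc_\phi$. For any traceless $X$, applying \erf{s:local} to $X-X_\phi Y$ gives
\beq\label{s:k}
\tau_\phi\,\partial_Xc_\phi=-X_\phi\,k_\phi\,.
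\eeq
Moreover, $\partial_Xk_\phi=-X_\phi\partial_Yc_\phi-\tau_\phi\partial_Y\partial_Xc_\phi$, so
\beq\label{s:k2}
X_\phi=0\quad\Longrightarrow\quad\partial_Xk_\phi=0\,.
\eeq

\medskip
\noindent\underline{\bf Step 3:} {\em All the $k_\phi$ equal one constant.}

For an independent rank-one POVM $\{m_u\phi_u\}$, Eqs.~(\ref{s:B}) and (\ref{s:k}) give $\sum_uq_u(X)k_{\phi_u}=0$. Since $q$ is onto and $\sum_uq_u(X)=\Tr[X]$, the vector $q(X)$ runs over all vectors whose entries sum to zero. Hence the $k_{\phi_u}$ are all equal. In particular, $k_\phi=k_{\phi'}$ whenever $\phi$ and $\phi'$ are orthogonal.

Now let $\phi$ and $\phi'$ be distinct and not orthogonal. If $d\geq3$, both are orthogonal to a third rank-one projector, so $k_\phi=k_{\phi'}$. If $d=2$, the operator $\phi+\phi'$ has eigenvalues $1\pm v$, where $v=\sqrt{\Tr[\phi\phi']}\in(0,1)$. Let $\chi$ be its eigenprojector for $1-v$. Then
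\beq
\frac{\phi}{1+v}+\frac{\phi'}{1+v}+\frac{2v\,\chi}{1+v}=\one\,.
\eeq
Neither $\phi$ nor $\phi'$ commutes with $\phi+\phi'$, so the three projectors are distinct. Three distinct points of the Bloch sphere are not collinear, so this POVM is independent. Again $k_\phi=k_{\phi'}$.

Thus $k_\phi=k$ does not depend on $\phi$. Every traceless $X$ has $X_\phi=0$ for some $\phi$, so by \erf{s:k2} all derivatives of $k$ vanish. As ${\mathbb S}$ is connected, $k$ is a constant $\kappa$. By \erf{s:k}, all derivatives of $c_\phi+\kappa\log\tau_\phi$ vanish. This proves \erf{s:goal} a.e. for pure $\omega$, using only unravelings into at most $\max\{d,3\}$ pure states.

\medskip
\noindent\underline{\bf Step 4:} {\em Extension to mixed true states.}

For any state $\omega$, let $M_1=\omega/\|\omega\|_\infty$. Let $M_2,\dots,M_n$ be the nonzero rank-one terms in a spectral decomposition of $\one-M_1$. These terms are mutually orthogonal and annihilate a top eigenvector of $\omega$, which $M_1$ does not. The POVM is therefore independent. Equations (\ref{s:B}) and (\ref{s:k}) give
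\beq
q_1(\tau)\,\partial_Xc_\omega=\kappa\sum_{u\geq2}q_u(X)=-\kappa\,q_1(X)\,.
\eeq
That is, $\tau_\omega\partial_Xc_\omega=-\kappa X_\omega$, and \erf{s:goal} holds a.e. for $\omega$ as well.

\medskip
\noindent\underline{\bf Step 5:} {\em Removal of the null sets.}

For each POVM used above, we have shown that
\beq\label{s:h}
h(x)=\sum_ux_u\left[\beta(\omega_u)-\kappa\log\frac{x_u}{m_u\sum_wx_w}\right]
\eeq
at $x=q(\tau)$, for a.e. $\tau$. Both sides are continuous and homogeneous, so they agree on all of $Q$. Hence $h$ is differentiable everywhere, and $\partial h/\partial x_u$ is the quantity in square brackets. By (\ref{s:super}),
\beq
C(a_E,\rho_u)=\beta(\omega_u)-\kappa\log\tau_{\omega_u}
\eeq
for {\em every} $E>0$, where $\tau$ is its Petz-Fuchs state. Finally, for an orthonormal basis, \erf{s:h} on the probability simplex is a linear function plus $\kappa$ times the Shannon entropy. Since $h$ is concave, $\kappa\geq0$. This completes the proof.

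\medskip
For a qubit, the three-member ensembles of Step 3 are needed. Two-member pure ensembles correspond to orthonormal bases $\{\phi,\one-\phi\}$. For the cost $(1-\est_\omega)^2$, the expected cost is then $\tau_\phi(1-\est_\phi)^2+(1-\tau_\phi)\est_\phi^{\,2}$. This is minimized by $\est=\tau$ in every basis, although the cost is bounded.

\subsection{Proof of Result 3}

The Petz-Fuchs state satisfies (i) and (iii) by inspection, and (ii) by Result 1. We prove the converse.

\medskip
\noindent\underline{\bf Step 1:} {\em Averaging makes the rule linear.} (Linearity is also the starting point of Ref.~\cite{Lav26}.)

Fix $\rho$, and let $G(E)=\Tr[E\rho]\,\est(\rho,E)$ with $G(0)=0$. For each unit vector $\ket\psi$, the function $\bra\psi G(E)\ket\psi/\bra\psi\rho\ket\psi$ is nonnegative, and by (i) it sums to one on every POVM. By the Gleason-Busch theorem it is linear in $E$. By polarization, $G$ extends to a linear map on Hermitian operators.

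Put $F(X)=G(\rho^{-1/2}X\rho^{-1/2})$. Then $F$ is positive and trace preserving, $F(\rho)=\rho$, and
\beq
\est(\rho,E)=F(\rho\sm)\,.
\eeq
Each $\tau\in{\mathbb S}$ satisfies $\tau\geq\epsilon\rho$ for some $\epsilon>0$, so $F({\mathbb S})\subseteq{\mathbb S}$.

\medskip
\noindent\underline{\bf Step 2:} {\em Optimality makes $F$ a symmetry.}

The cost is finite on ${\mathbb S}$, so Result 2 applies and gives
\beq\label{s:F}
C(F(\tau),\rho\tru)=-\kappa\log\tau_\omega+\beta(\omega)\,,\qquad\tau\in{\mathbb S}\,.
\eeq
If $\kappa$ were zero, every $F(\tau)$ would have the same cost as $F(\rho)=\rho$, contrary to (ii). So $\kappa>0$. Then $F(\tau)$ determines every $\tau_\omega$, and $F$ is injective on ${\mathbb S}$. Any $X$ in the kernel of $F$ is traceless, so $\rho+\epsilon X\in{\mathbb S}$ for small $\epsilon$, which forces $X=0$. Thus $F$ is invertible, and $F({\mathbb S})$ is open in ${\mathbb S}$.

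It is also closed in ${\mathbb S}$. Suppose that $\tau_j\in{\mathbb S}$ and $F(\tau_j)\to\est\in{\mathbb S}$. Then $\tau_j$ converges to the state $\tau=F^{-1}(\est)$. If $\tau$ were singular, we could take $\omega$ to be a pure state in its kernel. The right side of \erf{s:F} would then diverge along $\tau_j$, while the left side converges by continuity of the cost at $\est$. So $\tau\in{\mathbb S}$.

By connectedness $F({\mathbb S})={\mathbb S}$. Taking closures, $F$ is an affine bijection of the set of states. Kadison's theorem gives $F=W\bullet W\dg$, and $F(\rho)=\rho$ means that $W$ commutes with $\rho$. This proves the first claim. It also determines the cost on all full-rank estimates:
\beq\label{s:full}
C(\est,\rho\tru)=\kappa\,C_\star(W\dg\est\,W,\rho\tru)+b(\rho\tru)\,.
\eeq

\medskip
\noindent\underline{\bf Step 3:} {\em Regularity removes the symmetry.}

Write $F_\rho$ to show the dependence on $\rho$. By (iii), $F_\rho$ is continuous in $\rho$. It also commutes with conjugation by any unitary or antiunitary operator that commutes with $\rho$.

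Let $\rho$ be nondegenerate, and let $K$ be complex conjugation in its eigenbasis. Then $W=Z$ or $W=ZK$, with $Z$ a diagonal unitary. In the second case, commutation with conjugation by $V={\rm diag}(e^{i\pi/4},1,\dots,1)$ would require $\bar V\propto V$, which is false. So $W=Z$. Commutation with conjugation by $K$ gives $\bar Z\propto Z$, that is, $Z^2\propto\one$. Hence $F_\rho$ is a unitary conjugation whose square is the identity map. Both properties pass to limits, so they hold for all $\rho\in{\mathbb S}$.

At $\rho=\one/d$, the map $F_\rho$ fixes a rank-one eigenprojector of $W$ and commutes with all unitary conjugations. It therefore fixes every rank-one projector and is the identity map. The trace of a linear involution is an integer, so by continuity the trace of $F_\rho$, as a linear map, is constant on the connected set ${\mathbb S}$. This constant is $d^2$, and an involution of a $d^2$-dimensional space with trace $d^2$ is the identity. Thus $\est(\rho,E)=\rho\sm$, completing the proof.

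\medskip
The rules used in the main text to show that (i) and (iii) are needed do satisfy (ii). Each is the image of $\rho\sm$ under a homeomorphism of the set of states that preserves rank. Composing $C_\star$ with the inverse of that homeomorphism gives a suitable cost. That the first rule violates (i) is shown next.

\subsection{Proof that the two features of $C_\star$ are unavoidable}

{\em The estimate cannot always equal an identified true state.} Let $E=\op{e}{e}$ with $\ket e$ a unit vector. Choose an orthonormal basis $\{\ket{\phi_u}\}$ with $\ket{\phi_1}\propto\sqrt\rho\ket e$. In the corresponding unraveling, the true states are proportional to $\sqrt\rho\ket{\phi_u}$, and all but the first are orthogonal to $\ket e$. The future record thus identifies the true state as being proportional to $\rho\ket e$.

An estimator that returns identified true states, and does not depend on the unraveling, must therefore return the normalized operator $\rho E\rho$. If it also averages to $\rho$ when Alice measures in an orthonormal basis $\{\ket{e_j}\}$, then
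\beq
\sum_j\frac{\bra{e_j}\rho\ket{e_j}}{\bra{e_j}\rho^2\ket{e_j}}\,\op{e_j}{e_j}=\rho^{-1}\,.
\eeq
So $\rho$ is diagonal in every basis, and $\rho=\one/d$.

\medskip
{\em The cost must depend on the filtered state.} Suppose that (i) and (ii) hold with the same cost function for two full-rank states $\rho$ and $\rho'$. By \erf{s:full}, for $\rho\tru=\op\psi\psi$ the cost on ${\mathbb S}$ approaches its infimum only as $\est$ tends to the projector onto $W\rho^{-1/2}\ket\psi$. The same is true of $W'\rho'^{-1/2}\ket\psi$, so these vectors are parallel for every $\ket\psi$.

Since $W$ and $W'$ preserve orthogonality, $\bra\chi\rho^{-1}\ket\psi=0$ if and only if $\bra\chi\rho'^{-1}\ket\psi=0$. Every vector is then an eigenvector of $\rho'\rho^{-1}$. Hence $\rho'\propto\rho$, and $\rho'=\rho$.

\end{document}
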